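\documentclass[pre,aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{alg}{Algorithm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\Delta f}
\newcommand{\dfhat}{\widehat{\df}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pk}{\mathcal{P}_\kappa}

\begin{document}
\title{A complete characterization of the error of Bennett's acceptance ratio method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett's acceptance ratio method estimates a free-energy difference from forward and reverse work values. Hahn and Then proved that its asymptotic mean square error is convex in the fraction $\al$ of forward values. Here we determine exactly which functions of $\al$ occur as this error. They are the positive mixtures of $1/[\al t+(1-\al)(1-t)]$, $0<t<1$, and the mixing measure corresponds one-to-one to the distribution of the dissipated work. In particular, the reciprocal of the error is concave, and for continuous work distributions the optimal ratio is unique for arbitrary sampling costs. The concavity extends to the multistate method. As an application, we find the price of not knowing the optimal ratio. With a budget $c$, a two-stage strategy has a mean square error of at most $1+O(c^{-1/3})$ times the best asymptotic error, without assumptions on the tails of the work. In the worst case, no sequential strategy, combined with any estimator, improves on this order.
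\end{abstract}

\maketitle

\section{Introduction}

Free-energy differences govern phase stability, solvation and molecular binding. They can be extracted from the work done in nonequilibrium processes \cite{Jarzynski,Crooks}. When a process can be run in both directions, the standard tool is Bennett's acceptance ratio method \cite{Bennett,MengWong}, which also has a widely used multistate version \cite{ShirtsChodera}.

Anyone using the method must divide a limited budget between $n_0$ forward and $n_1$ reverse measurements. How does the error depend on this division, and how well can one do when the best division has to be learned from the same budget?

Bennett showed that spending equally on both directions loses at most a factor of two \cite{Bennett}. Hahn and Then \cite{HahnThen} proved that the asymptotic mean square error is convex in $\al=n_0/(n_0+n_1)$ at fixed $n_0+n_1$. Their theorem concerns two states, and they noted that convexity in $\al$ need not survive unequal costs. They also proposed a dynamic sampling strategy, whose optimality they supported by simulations.

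Later work has analyzed the contributions of individual states to the multistate error \cite{Li}, adaptive allocation in simulated tempering \cite{Predescu}, and the noise proportion in the related method of noise-contrastive estimation \cite{Chehab}. Convex allocation problems are known for networks of independent pairwise estimates \cite{Xu} and for mixture importance sampling \cite{HeOwen}. Most recently, Micaletto \cite{Micaletto} obtained concentration and Berry--Esseen bounds for Bennett's estimator, and lower bounds for arbitrary estimators that match up to constant factors. Those results are for prescribed sample sizes. To our knowledge, neither the possible shapes of the error nor the cost of learning its minimum has been determined.

We proceed as follows. Section~\ref{sec:two} collects the known error formulas. The central result, in Sec.~\ref{sec:char}, is a necessary and sufficient condition for a function to be the error of Bennett's method. It contains the theorem of Ref.~\cite{HahnThen}. Sections~\ref{sec:multi} and \ref{sec:costs} treat any number of states and arbitrary costs. In Sec.~\ref{sec:first} we use the characterization to prove that the optimal ratio can be learned from first moments. Section~\ref{sec:dyn} gives a dynamic strategy and a matching lower bound, and Sec.~\ref{sec:ex} a solvable example.

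\section{Two-sided free-energy estimation}\label{sec:two}

Energies are in units of $kT$, and all draws are independent. We call the distributions $p_0$ and $p_1$ of the forward work and the sign-reversed reverse work \emph{admissible} if they obey the fluctuation theorem \cite{Crooks},
\begin{equation}
p_0(w)=e^{w-\df}p_1(w).
\end{equation}
Atoms are allowed; integrals then refer to a common dominating measure. We write $\mean{\cdot}{i}$ and $\var_i$ for mean and variance under $p_i$, and $\E$ for the average over the whole experiment.

Put $N=n_0+n_1$, $\al=n_0/N$ and $\be=1-\al$. The Fermi function and the overlap are
\begin{equation}
\phi_\al(w)=\frac{\al p_0}{\al p_0+\be p_1}=\frac1{1+(\be/\al)e^{-w+\df}},
\qquad
U_\al=\int\frac{p_0p_1}{\al p_0+\be p_1}.
\end{equation}
They satisfy $\mean{\phi_\al}{1}=\al U_\al$ and $\mean{1-\phi_\al}{0}=\be U_\al$. Bennett's estimate is $\dfhat=\df+\delta$, where $\delta$ is the unique root of
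\begin{equation}\label{S}
S(\delta)=\sum_{\text{all }N\text{ draws}}\phi_\al(w-\delta)-n_0 .
\end{equation}
Its asymptotic mean square error is \cite{Bennett,MengWong}
\begin{equation}\label{X}
X(n_0,n_1)=\frac1G-\frac1{n_0}-\frac1{n_1}=\frac{M(\al)}N,
\qquad
M(\al)=\frac1{\al\be}\Big(\frac1{U_\al}-1\Big),
\end{equation}
where
\begin{equation}
G(n_0,n_1)=N\al\be U_\al=\int\frac{n_0p_0\,n_1p_1}{n_0p_0+n_1p_1}.
\end{equation}
In these formulas the $n_i$ may be any positive real numbers.

The multistate method uses $n_i$ draws from each of the densities $p_0,\dots,p_K$. These have a common support and are known up to their normalizing constants $e^{-f_i}$. Put
\begin{equation}
\phi_j=\frac{n_jp_j}{\sum_in_ip_i},\qquad
\mathsf L_{ij}=n_i\delta_{ij}-n_i\mean{\phi_j}{i}.
\end{equation}
The matrix $\mathsf L$ is symmetric, with zero row sums and negative off-diagonal entries, so its kernel consists of the constant vectors. If $\sum_iz_i=0$, the estimate of $\sum_iz_if_i$ has the asymptotic mean square error \cite{ShirtsChodera,Predescu}
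\begin{equation}\label{Xz}
X_z(n)=z^T\mathsf L^+z-\sum_iz_i^2/n_i,
\end{equation}
with $\mathsf L^+$ the pseudoinverse. For $K=1$ and $z=(1,-1)$ this is Eq.~\eqref{X}.

\section{Characterization of the mean square error}\label{sec:char}

\begin{thm}\label{thm:char}
A function $M$ on $(0,1)$ is the rescaled asymptotic mean square error of some admissible pair if and only if
\begin{equation}\label{rep}
M(\al)=\int\frac{\nu(dt)}{\al t+\be(1-t)}
\end{equation}
for a finite positive measure $\nu$ on the open interval $(0,1)$. The map from the distribution of the dissipated work $w-\df$ to $\nu$ is a bijection onto the set of all such measures, including the zero measure.
\end{thm}

The proof starts from a variational formula, which we give for any number of states. For functions that are square integrable under every $p_i$, define
\begin{equation}
\ell(h)=\sum_iz_i\mean hi,\qquad
Q_n(g,h)=\sum_in_i\cov_i(g,h),\qquad Q_n(h)=Q_n(h,h).
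\end{equation}

\begin{lem}\label{lem:var}
Let all $n_i>0$, $y=\mathsf L^+z$ and $g_n=\sum_jy_j\phi_j$. Then $Q_n(g_n,h)=\ell(h)$ for all $h$, and
\begin{equation}\label{varf}
X_z(n)=\ell(g_n)=Q_n(g_n)=\max_h\,[2\ell(h)-Q_n(h)],
\qquad
\frac{\partial X_z}{\partial n_i}=-\var_i(g_n).
\end{equation}
\end{lem}

This is a form of the efficiency bound for biased sampling models \cite{GVW}. We include the short proof.

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The equation $\mathsf Ly=z$ reads $n_i(y_i-\mean{g_n}i)=z_i$. Since $g_n\sum_in_ip_i=\sum_iy_in_ip_i$, it follows that
\[
\sum_in_ip_i\,(g_n-\mean{g_n}i)=\sum_iz_ip_i .
\]
Integration against $h$ gives $Q_n(g_n,h)=\ell(h)$, and therefore $2\ell(h)-Q_n(h)=\ell(g_n)-Q_n(h-g_n)$. Moreover, $\ell(g_n)=\sum_iz_i(y_i-z_i/n_i)=X_z(n)$. Finally, the smooth function $n'\mapsto X_z(n')$ lies above the affine function $2\ell(g_n)-Q_{n'}(g_n)$ and touches it at $n'=n$. This gives the derivative.
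\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Necessity.} Let $n,n'$ be nonzero vectors with nonnegative entries such that all entries of $n+n'$ are positive. Let $\mathcal H$ be the space of square integrable functions modulo constants, with inner product $(g,h)=Q_{n+n'}(g,h)$. By Lemma~\ref{lem:var}, each functional $\mean hi-\mean h0$ is bounded on $\mathcal H$. On representatives with $\mean h0=0$, the norm is thus equivalent to that of $L^2(\sum_ip_i)$, so $\mathcal H$ is complete.

Define a self-adjoint operator $0\le A\le1$ by $Q_n(g,h)=(g,Ah)$. Then $Q_{n'}(g,h)=(g,(1-A)h)$. Because the support is common, $Q_n(h)$ and $Q_{n'}(h)$ vanish only for constant $h$. Hence neither $0$ nor $1$ is an eigenvalue of $A$. The spectral measure $\nu$ of $A$ in the vector $g=g_{n+n'}$ is therefore a finite measure on $(0,1)$. Since $\ell(h)=(g,h)$, Eq.~\eqref{varf} gives, for $a,b>0$,
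\begin{equation}\label{repn}
X_z(an+bn')=\big(g,[aA+b(1-A)]^{-1}g\big)=\int\frac{\nu(dt)}{at+b(1-t)}.
\end{equation}
The choice $n=(1,0)$, $n'=(0,1)$ yields Eq.~\eqref{rep}.

\emph{Sufficiency.} We use the duality of complete Bernstein and Stieltjes functions (Ref.~\cite{SSV}, Theorems 6.2 and 7.3). It states that if
\[
F(r)=a+br+\int_{(0,\infty)}\frac{r\,\sigma(dx)}{r+x}\not\equiv0,
\qquad a,b,\sigma\ge0,\quad\int\frac{\sigma(dx)}{1+x}<\infty,
\]
then $1/F(r)=a'/r+b'+\int_{(0,\infty)}\mu(dx)/(r+x)$ for $r>0$, with $a',b',\mu\ge0$. Given $\nu$, put
\begin{equation}\label{F}
F(r)=1+r+\int\frac{r\,\nu(dt)}{t+r(1-t)} .
\end{equation}
The substitution $x=t/(1-t)$ shows that $F$ has the required form. By dominated convergence, $F(r)\to1$ as $r\to0$ and $F(r)/r\to1$ as $r\to\infty$. Consequently $a'=b'=0$ and
\begin{equation}\label{mu}
\frac1{F(r)}=\int\frac{\mu(dx)}{r+x},\qquad\int\mu(dx)=\int\frac{\mu(dx)}x=1 .
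\end{equation}
Choose any $\df$. Let $p_0$ be the distribution of $w=\df+\ln x$ under $\mu$, and let $p_1=e^{-w+\df}p_0$. Both are normalized by Eq.~\eqref{mu}, so the pair is admissible. For this pair
\begin{equation}\label{Gmu}
G(1,r)=\Big\langle\frac r{r+e^{w-\df}}\Big\rangle_0=\frac r{F(r)},
\end{equation}
and Eq.~\eqref{X} gives $X(1,r)=\int\nu(dt)/[t+r(1-t)]$. This is Eq.~\eqref{rep}.

\emph{Uniqueness.} The derivatives of $M$ at $\al=1/2$ give all moments of $2t-1$ under $\nu$, so $M$ determines $\nu$. It also determines $G(1,r)/r$. By the first equality in Eq.~\eqref{Gmu}, this is the Stieltjes transform of the distribution of $e^{w-\df}$, which it determines.
\end{proof}

The first half of the proof parallels the spectral representation of effective conductivities of two-phase composites \cite{Bergman,GP}. The passage between $\mu$ and $F$ is the one behind Boolean convolution \cite{SW}.

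\begin{cor}\label{cor:shape}
Let $p_0\ne p_1$. All even derivatives of $M$ are nonnegative, and
\begin{equation}\label{conc}
M M''\ge2M'^2 .
\end{equation}
Thus $1/M$ is concave and $\ln M$ is convex. Equality holds in Eq.~\eqref{conc}, at one point or at all points, if and only if the work takes only two values.
\end{cor}

\begin{proof}
With $D=\al t+\be(1-t)$ we have $M^{(j)}=(-1)^jj!\int(2t-1)^jD^{-j-1}d\nu$. Equation~\eqref{conc} is the Cauchy--Schwarz inequality. Since $(2t-1)/D$ is strictly increasing in $t$, equality means that $\nu$ is a single atom. In that case $1/F$ is rational with at most two poles, so $\mu$ has two atoms. Conversely, for two-valued work $\mathcal H$ is one-dimensional and $\nu$ is a single atom.
\end{proof}

The theorem of Hahn and Then is the inequality $M''\ge0$. Theorem~\ref{thm:char} lists all error functions, so every general property of $M$ must follow from Eq.~\eqref{rep}. Restricting to smooth work densities adds no property that is preserved under pointwise limits. Indeed, add to the work an independent Gaussian of variance $\sigma^2$, with mean $\sigma^2/2$ under $p_0$ and $-\sigma^2/2$ under $p_1$. The new pair is admissible and smooth, and its overlap $\mean{\phi_\al}1/\al$ tends to $U_\al$ as $\sigma\to0$.

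\section{Convexity for any number of states}\label{sec:multi}

Assume $\sum_iz_ip_i\ne0$, so that $X_z>0$. We call $v_i=n_i\var_i(g_n)/X_z(n)$ the \emph{error share} of state $i$. By Lemma~\ref{lem:var} the shares add up to one.

\begin{thm}\label{thm:multi}
Let $n$ and $n'$ have positive entries.

(a) The function $\al\mapsto X_z(\al n+\be n')$ has the form \eqref{rep}. Hence $1/X_z$ is jointly concave, and $\ln X_z$ jointly convex, in all sample sizes.

(b) If the $p_i$ are linearly independent, the inverse of the asymptotic covariance matrix $\Theta(n)$ of the estimates of $f_1-f_0,\dots,f_K-f_0$ is concave in $n$ in the matrix order.

(c) With the error shares taken at $n$,
\begin{equation}\label{sand}
\Big(\sum_iv_i\frac{n_i'}{n_i}\Big)^{-1}\le\frac{X_z(n')}{X_z(n)}\le\sum_iv_i\frac{n_i}{n_i'} .
\end{equation}
\end{thm}

\begin{proof}
(a) This is Eq.~\eqref{repn}, followed by Corollary~\ref{cor:shape}.

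(b) The map $d(h)=(\mean hi-\mean h0)_{i=1}^K$ is onto $\mathbb R^K$. Hence $q_n(d)=\inf\{Q_n(h):d(h)=d\}$ is a finite convex function of $d$. Lemma~\ref{lem:var} says that $\zeta^T\Theta\zeta=\sup_d[2\zeta\cdot d-q_n(d)]$ for all $\zeta\in\mathbb R^K$. By Legendre duality, $d^T\Theta^{-1}d=q_n(d)$. As an infimum of linear functions of $n$, this is concave.

(c) Apply Eq.~\eqref{varf} at $n'$. Restricting $h$ to multiples of $g_n$ gives the lower bound. For the upper bound, write $\ell(h)=Q_n(g_n,h)$ and use $2n_i\cov_i(g_n,h)-n_i'\var_i(h)\le n_i^2\var_i(g_n)/n_i'$.
\end{proof}

The argument for (b) is familiar from optimal design \cite{Pukelsheim}. Part (a), with Theorem~\ref{thm:char}, says that mixing two multistate sampling plans always produces the error function of some two-state problem. We will often use a consequence of (c):
\begin{equation}\label{mono}
n_i'\ge\lambda n_i\ \text{ for all }i\quad\Longrightarrow\quad X_z(n')\le X_z(n)/\lambda .
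\end{equation}

\section{Incorporating costs}\label{sec:costs}

Let one draw from state $i$ cost $c_i>0$, and let $c=\sum_ic_in_i$. The natural variables are the \emph{budget shares} $s_i=c_in_i/c$. Define
\begin{equation}
Y(s)=cX_z(n)=X_z(s_0/c_0,\dots,s_K/c_K),\qquad\Lambda=\inf_sY(s).
\end{equation}
Thus $\Lambda/c$ is the least asymptotic error available to someone who knows the best allocation. For two states we write $s=s_0$ and extend $Y$ to $[0,1]$ by its limits.

\begin{cor}\label{cor:cost}
For all costs, $Y$ is convex and $1/Y$ is concave. At every interior $s$,
\begin{equation}\label{cert}
\min_i\frac{s_i}{v_i}\le\frac\Lambda{Y(s)}\le\Big(\sum_i\sqrt{s_iv_i}\Big)^2,
\end{equation}
so $s$ is optimal if and only if $s_i=v_i$ for all $i$. For two states the minimizer $s_o\in[0,1]$ is unique, unless $\nu$ is a single atom at $t=c_0/(c_0+c_1)$, in which case $Y$ is constant.
\end{cor}

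\begin{proof}
The first claim follows from Theorem~\ref{thm:multi}(a). Minimizing both bounds in Eq.~\eqref{sand} at fixed cost gives Eq.~\eqref{cert}. For two states,
\[
Y(s)=\int\frac{\nu(dt)}{st/c_0+(1-s)(1-t)/c_1},
\]
and the integrand is strictly convex in $s$ except at the stated value of $t$.
\end{proof}

Since $s$ is a monotone function of $\al$, the error at fixed cost has no spurious local minima in $\al$, even when it fails to be convex there. For equal budget shares, Eq.~\eqref{cert} bounds the loss by $(K+1)\max_iv_i$, which refines Bennett's factor of two.

\section{Learning the optimal ratio from first moments}\label{sec:first}

From now on there are two states. For $\kappa>1$, let $\Pk$ be the set of admissible pairs with
\begin{equation}
1/\kappa\le M(1/2)\le\kappa,\qquad|\df|\le\kappa .
\end{equation}
Every admissible pair with $p_0\ne p_1$ lies in some $\Pk$. No moment of the work need exist. The letters $C$ and $k$ denote large and small positive constants that depend only on $\kappa,c_0,c_1$ and may change from line to line.

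Let $a=a(s)$ be the forward fraction belonging to the budget share $s$, so that $a/b=c_1s/[c_0(1-s)]$ with $b=1-a$. Then
\begin{equation}
Y(s)=(ac_0+bc_1)M(a)=\omega(s)\Big(\frac1{U_a}-1\Big),\qquad\omega(s)=\frac{c_0}s+\frac{c_1}{1-s}.
\end{equation}
By Eq.~\eqref{mono}, $M(1/2)/2\le M(a)\le M(1/2)/[2\min(a,b)]$. Together with $U_a=1/[1+abM(a)]$, this gives on $\Pk$
\begin{equation}\label{basic}
abM(a)\le C,\qquad k\le\Lambda\le C,\qquad kY(s)\le U_aM(a)\le CY(s),\qquad U_a\ge k .
\end{equation}

Draw a pilot sample of $m$ values in each direction, and let $\df+\delta$ be its Bennett estimate. Following Ref.~\cite{HahnThen}, estimate the overlap and the error by
\begin{equation}\label{Yhat}
\widehat U_a=\frac1m\sum_{\text{reverse}}\phi_a(w-\delta)+\frac1m\sum_{\text{forward}}[1-\phi_a(w-\delta)],
\qquad
\widehat Y(s)=\omega(s)\Big(\frac1{\widehat U_a}-1\Big).
\end{equation}
These depend on the data only. Put $\eps=m^{-1/2}$, and let $\hat s$ be the smallest minimizer of $\widehat Y$ on $[\eps,1-\eps]$.

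\begin{prop}
On $\Pk$, and for $m\ge C$, we have $\E\,Y(\hat s)\le\Lambda+Cm^{-1/2}$.
\end{prop}

The difficulty is that $\widehat Y$ is very noisy near the ends of the interval. We will see that its noise is controlled by the gradient of $X$, and that Eq.~\eqref{rep} allows a large gradient only far above the minimum. We also need a finite-sample bound with leading constant one. It rests on the boundedness of the Fermi function, as in Ref.~\cite{Micaletto}, and on its self-concordance \cite{Bach}.

\begin{lem}\label{lem:mse}
For fixed sample sizes with $G^2X\ge1$, there is an event $\mathcal E$ with
\[
\Prob(\mathcal E)\ge1-4e^{-G/35},\qquad
\E\big[(\dfhat-\df)^2\,1_{\mathcal E}\big]\le X\,(1+18/\sqrt G).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mse}]
For two states, $g_n$ equals $\phi_\al/G$ up to a constant. Lemma~\ref{lem:var} therefore gives
\begin{equation}\label{grad}
\var_i(\phi_\al)=G^2|\partial X/\partial n_i|,\qquad\sum_in_i\var_i(\phi_\al)=G^2X .
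\end{equation}
Put $S_0=S(0)$ and $H=-S'(0)=\sum\phi_\al(1-\phi_\al)$. Then $\E S_0=0$, $\E S_0^2=G^2X\le G$, $\E H=G$ and $\var H\le G/4$. Let $\mathcal E$ be the event that both $|S_0|$ and $|H-G|$ are at most $G/4$. The summands are independent and lie in $[0,1]$, so Bernstein's inequality gives the probability bound.

Since $|S''|\le|S'|$, the root of Eq.~\eqref{S} satisfies
\[
|S_0|\ge H(1-e^{-|\delta|})\ge H|\delta|/(1+|\delta|).
\]
On $\mathcal E$ the quantity $y=(|S_0|+|H-G|)/G$ is at most $1/2$. Hence
\[
\delta^2\le\frac{S_0^2}{G^2(1-y)^2}\le\frac{S_0^2}{G^2}(1+6y).
\]
Now $\E S_0^4\le3(G^2X)^2+G^2X\le4(G^2X)^2$ and $\E y^2\le9/(4G)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the Proposition]
\emph{Step 1: the relative error.} Put
\[
h_a=\frac{\phi_a-a}{ab}=\frac{p_0-p_1}{ap_0+bp_1}.
\]
Let $W(s)$ be the forward minus the reverse pilot average of $h_a$, centered at its expectation, and let $Z(s)=W(s)/[U_aM(a)]$.

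Define $s'$ by $s'/(1-s')=e^{-\delta}s/(1-s)$, and put $a'=a(s')$, $b'=1-a'$. Then $\phi_a(w-\delta)=\phi_{a'}(w)$, so $\widehat U_a=U_{a'}-a'b'W(s')$. Using $1-U_a=abU_aM(a)$, we obtain
\[
\frac{\widehat Y(s)}{Y(s)}=\frac{\omega(s)}{\omega(s')}\,\frac{Y(s')}{Y(s)}\,
\frac{1+Z(s')}{1-a'b'M(a')Z(s')} .
\]
The ratios $s'/s$ and $(1-s')/(1-s)$ lie between $e^{-|\delta|}$ and $e^{|\delta|}$. The same then holds for the first two factors, by Eq.~\eqref{mono}. With Eq.~\eqref{basic},
\begin{equation}\label{rel}
|\widehat Y(s)/Y(s)-1|\le C\big(|\delta|+|Z(s')|\big)
\quad\text{whenever}\quad|\delta|+|Z(s')|\le k .
\end{equation}

\emph{Step 2: fluctuations on level sets.} For $\eps\le u\le1/\eps$, let
\[
I_u=\{s\in[\eps/2,1-\eps/2]:Y(s)\le\Lambda(1+5u)\}.
\]
This is a closed interval by Corollary~\ref{cor:cost}. We claim that
\begin{equation}\label{sup}
\E\sup_{s\in I_u}W(s)^4\le C\eps^2u^2 .
\end{equation}

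Let $s\in I_u$ and $n=(s/c_0,(1-s)/c_1)$. Obtain $n'$ by adding $\eps/(2c_i)$ to $n_i$. This at most doubles the denominator in $X=\int d\nu/[n_0t+n_1(1-t)]$, whence
\[
\frac\eps{4c_i}\Big|\frac{\partial X}{\partial n_i}(n)\Big|\le X(n)-X(n')
\le\Lambda(1+5u)-\frac\Lambda{1+\eps/2}\le6\Lambda u .
\]
By Eq.~\eqref{grad}, $\var_i(h_a)=(n_0+n_1)^2U_a^2\,|\partial X/\partial n_i|\le Cu/\eps$. The means of $h_a$ are $bU_aM(a)$ and $-aU_aM(a)$, and their squares are at most $C(1+u)^2\le Cu/\eps$. Also $|h_a|\le1/\min(a,b)\le C/\eps$.

Since $\partial_ah_a=-h_a^2$, the functions $h_a$ are pointwise ordered. On $I_u$ they have the envelope $\bar h$ given by the larger of the two values of $|h_a|$ at the endpoints. It satisfies
\[
\mean{\bar h^2}i\le Cu/\eps,\qquad\mean{\bar h^4}i/m\le Cu/\eps .
\]
An ordered family is a Vapnik--Chervonenkis subgraph class of index two. The maximal inequality for such classes (Ref.~\cite{VW}, Theorems 2.6.7 and 2.14.1) bounds the fourth moment of the supremum of the centered sample averages by a universal constant times
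\[
m^{-2}\,\E\Big(\frac1m\sum\bar h(w)^2\Big)^2\le m^{-2}\big(\mean{\bar h^2}i^2+\mean{\bar h^4}i/m\big).
\]
Applying this to each direction proves Eq.~\eqref{sup}.

\emph{Step 3: summing over levels.} Let $s_*$ be the point of $[\eps,1-\eps]$ closest to a minimizer of $Y$. By Eq.~\eqref{mono}, $Y(s_*)\le\Lambda(1+2\eps)$ and $Y(\hat s)\le\Lambda/\eps$. For $u=4\eps,8\eps,\dots$ up to $1/\eps$, put $\bar u=\min(u,1)$ and consider the event
\[
A_u=\{1+u<Y(\hat s)/\Lambda\le1+2u\}.
\]
On $A_u$ we have $Y(\hat s)>(1+\bar u/3)Y(s_*)$ but $\widehat Y(\hat s)\le\widehat Y(s_*)$. The relative error of $\widehat Y$ thus exceeds $\bar u/7$ at $s_*$ or at $\hat s$. By Eq.~\eqref{rel}, for a suitable $k\le\ln2$, one of the following holds:
\begin{enumerate}
\item[(i)] $|\delta|>k\bar u$;
\item[(ii)] $|\delta|\le k\bar u$, and $|Z|>k\bar u$ at $s_*'$ or at $\hat s'$.
\end{enumerate}
For the pilot, $G\ge km$ and $k/m\le X\le C/m$. By Lemma~\ref{lem:mse}, (i) has probability at most $C\eps^2/\bar u^2$.

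In case (ii), $e^{|\delta|}\le1+\bar u\le2$. Hence $s_*'\in I_{\bar u}$, $\hat s'\in I_u$ and $Y(\hat s')\ge\Lambda(1+u)/2$. By Eq.~\eqref{basic}, either $\sup_{I_{\bar u}}|W|\ge k\bar u$ or $\sup_{I_u}|W|\ge k\bar u(1+u)\ge ku$. Equation~\eqref{sup} bounds the probability of each by $C\eps^2/\bar u^2$.

Therefore $\Prob(A_u)\le C\eps^2/\bar u^2$, and summing two geometric series gives
\[
\E\,Y(\hat s)/\Lambda-1\le4\eps+\sum_u2u\,\Prob(A_u)\le C\eps . \qedhere
\]
\end{proof}

\section{A dynamic sampling strategy}\label{sec:dyn}

A \emph{strategy} with budget $c$ chooses the direction of each draw from the work values seen so far, possibly at random. It stops before the total cost exceeds $c$ and returns an arbitrary estimate $T$ computed from its record. Its \emph{regret} is
\begin{equation}
R=c\,\E(T-\df)^2-\Lambda .
\end{equation}
This involves the actual mean square error at the finite budget $c$. The following two-stage variant of the scheme of Ref.~\cite{HahnThen} does not need to know $\kappa$.

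\begin{alg}\rm
Draw $m=\lceil c^{2/3}\rceil$ work values in each direction and compute $\hat s$ from Eq.~\eqref{Yhat}. With the remaining budget $c'=c-m(c_0+c_1)$, draw $n_0=\lfloor\hat sc'/c_0\rfloor$ new forward and $n_1=\lfloor(1-\hat s)c'/c_1\rfloor$ new reverse values. Return Bennett's estimate from the new values, truncated to $[-c,c]$.
\end{alg}

\begin{thm}\label{thm:dyn}
(a) For $c\ge C$, the Algorithm has $R\le Cc^{-1/3}$ for every pair in $\Pk$.

(b) For $c\ge C$, every strategy has $R\ge kc^{-1/3}$ for some pair in $\Pk$.

(c) Fix an admissible pair with $p_0\ne p_1$, and let $\mathcal N$ be the set of admissible pairs whose log-densities differ from it by at most a given positive amount. Then
\[
\liminf_{c\to\infty}\ \inf_{\text{\rm strategies}}\ \sup_{\mathcal N}\ c\,\E(T-\df)^2\ge\Lambda .
\]
\end{thm}

Part (c) shows that $\Lambda$ is the right benchmark at every pair. Parts (a) and (b) show that the minimax regret is exactly of order $c^{-1/3}$.

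Armstrong \cite{Armstrong} proved bounds of type (c) for adaptive experiments. The exponent $1/3$ is known in stratified sampling, where Carpentier and Munos \cite{CM} found it, up to a logarithm, for the allocation problem of the stratified mean. Here the estimator itself depends on the allocation, the optimum may be one-sided, and the lower bound covers all estimators. There is no conflict with Ref.~\cite{Predescu}, where an on-the-fly method can beat the multistate variance. In that method the visited state is drawn from a law that depends on the unknown free energies, so it is not a strategy in our sense.

\begin{proof}[Proof of (a)]
Condition on the pilot, and note that $\eps$ is of order $c^{-1/3}$. The pilot and the rounding reduce each $n_i$ by a fraction of at most $C\eps$. Hence $\Lambda\le cX(n)\le(1+C\eps)Y(\hat s)$. Moreover, $G=U_\al/(1/n_0+1/n_1)\ge kc\eps\ge kc^{2/3}$, so $G^2X\ge1$ for large $c$. The truncation does not increase the error and bounds it by $2c$. Lemma~\ref{lem:mse} gives
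\[
c\,\E[(T-\df)^2\mid\text{pilot}]\le(1+C\eps)Y(\hat s)+16c^3e^{-kc^{2/3}} .
\]
Now average over the pilot and apply the Proposition.
\end{proof}

Both lower bounds use tilted pairs. Let $g$ be bounded with $\mean g0-\mean g1=1$, and let $p_i^\tau=e^{\tau g}p_i/\mean{e^{\tau g}}i$. This pair is admissible, with free-energy difference
\[
\psi(\tau)=\df+\ln\mean{e^{\tau g}}0-\ln\mean{e^{\tau g}}1,\qquad\psi'(0)=1 .
\]
Let $V_i(\tau)$ be the variance of $g$ under $p_i^\tau$. The score of the record of a strategy is a sum of martingale increments, one centered value of $g$ for each draw. Its Fisher information is therefore
\[
I(\tau)=\E_\tau[n_0V_0(\tau)+n_1V_1(\tau)].
\]
Give $\tau$ the prior density $\eta^{-1}\cos^2(\pi\tau/2\eta)$ on $[-\eta,\eta]$, and denote prior averages by a bar. The van Trees inequality \cite{GL} states that every estimator obeys
\begin{equation}\label{vT}
\overline{\E_\tau(T-\psi)^2}\ge\frac{(\overline{\psi'})^2}{\overline I+\pi^2/\eta^2} .
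\end{equation}

\begin{proof}[Proof of (c)]
Take $g=g_n/X(n)$ at $n=(s/c_0,(1-s)/c_1)$. Then $V_i(0)/c_i=v_i/[s_iY(s)]$. If $Y$ has an interior minimizer, choose it for $s$, so that $v_i=s_i$. If the minimum is at $1$, choose $s$ close to $1$. Then $Y'(s)=Y(s)(v_1/s_1-v_0/s_0)\le0$, so both ratios $v_i/s_i$ are at most $1/s$. A minimum at $0$ is symmetric.

In every case, $\max_iV_i(0)/c_i\le(1+\zeta)/\Lambda$ can be achieved for any $\zeta>0$. Insert $I(\tau)\le c\max_iV_i(\tau)/c_i$ in Eq.~\eqref{vT}. Then let $c\to\infty$, $\eta\to0$ and $\zeta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of (b)]
We build a problem in which reverse draws are wasteful, unless the reverse work has a rare outlier that only reverse draws can reveal.

\emph{The base pair.} By Theorem~\ref{thm:char} there is a pair with $\df=0$ whose measure $\nu$ is an atom of mass $1/2$ at a fixed $t>c_0/(c_0+c_1)$. It has $M(1/2)=1$, and its work takes two values. Tilt it as above, with $\eta=c^{-1/4}$. For two-valued work, Lemma~\ref{lem:var} gives
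\[
X^\tau(n)=\frac{\psi'(\tau)^2}{n_0V_0(\tau)+n_1V_1(\tau)},
\]
so $V_0(0)=2t$ and $V_1(0)=2(1-t)$. For small $\tau$, forward sampling is strictly better, the function $\Lambda(\tau)=c_0\psi'(\tau)^2/V_0(\tau)$ is smooth, and within the budget
\begin{equation}\label{waste}
n_0V_0+n_1V_1\le cV_0/c_0-kn_1 .
\end{equation}
The prior is even, so prior averages of smooth functions differ from their values at $\tau=0$ by $O(\eta^2)$.

\emph{The outlier.} Independently of $\tau$, let $J=1$ with probability $q\le1/2$, and $J=0$ otherwise. If $J=1$, replace the reverse distribution by $(1-\rho)p_1^\tau$ plus an atom of small mass $\rho$ at $w=-B$, and define the forward distribution by the fluctuation theorem.

As $B\to\infty$, this forward distribution tends to $p_0^\tau$ in total variation, and the free-energy difference $\ln\mean{e^w}1$ tends to $\psi(\tau)+\ln(1-\rho)$. Also $G$ tends to $G^\tau(n_0,(1-\rho)n_1)$, so by Eq.~\eqref{X} the error tends to
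\[
X^\tau\big(n_0,(1-\rho)n_1\big)+\frac\rho{(1-\rho)n_1}.
\]
All these limits are uniform in $\tau$. The pairs therefore lie in $\Pk$ when $\rho$ and $\eta$ are small and $B$ is large. Giving the reverse direction the budget share $\sqrt\rho$ shows that for $J=1$ and large $B$ the benchmark is at most $\Lambda(\tau)+C\sqrt\rho$. Its prior mean is thus at most
\begin{equation}\label{bench}
\Lambda(0)+C\eta^2+Cq\sqrt\rho .
\end{equation}

At fixed $c$ the number of draws is bounded, and we may assume $|T|\le\kappa$. The risks then converge as $B\to\infty$, uniformly over strategies. It suffices to bound the Bayes risk in the limiting model, where the outlier is a third symbol that occurs only in reverse draws with $J=1$.

\emph{The Bayes risk.} In this model the likelihood of the record $\mathcal D$ is a function of $\tau$ times a function of $J$. Hence $\tau$ and $J$ are independent given $\mathcal D$, and the Bayes risk of any estimator is at least
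\begin{equation}\label{bayes}
\E\var(\psi\mid\mathcal D,J)+\rho^2\,\E\var(J\mid\mathcal D).
\end{equation}
Let $\bar n=\E[n_1\mid J=0]$. Outliers carry no information on $\tau$, so Eq.~\eqref{waste} gives $\overline I\le c(1+C\eta^2)/\Lambda(0)-k\bar n$ for the record $(\mathcal D,J)$. Since $\eta^{-2}=c\eta^2$, Eq.~\eqref{vT} yields
\[
c\,\E\var(\psi\mid\mathcal D,J)\ge\Lambda(0)+k\bar n/c-C\eta^2 .
\]
If $J=0$, no outlier is seen, and $\Prob(J=1\mid\mathcal D)\ge q(1-\rho)^{n_1}\ge q(1-\rho n_1)$. Therefore
\[
\E\var(J\mid\mathcal D)=\E\big[1_{J=0}\,\Prob(J=1\mid\mathcal D)\big]\ge\tfrac12q\,(1-\rho\bar n)_+ .
\]
Multiplying Eq.~\eqref{bayes} by $c$ and subtracting Eq.~\eqref{bench}, we find that the prior mean of the regret is at least
\[
k\bar n/c+\tfrac12qc\rho^2(1-\rho\bar n)_+-Cq\sqrt\rho-Cc^{-1/2}.
\]

Choose $\rho=\lambda c^{-2/3}$ and $q=\lambda^{-3}$, with a constant $\lambda\ge2$. If $\rho\bar n\ge1/2$, the first term is at least $kc^{-1/3}/(2\lambda)$. Otherwise the second is at least $c^{-1/3}/(4\lambda)$. The third equals $-C\lambda^{-5/2}c^{-1/3}$. Taking $\lambda$ large, and then $c$ large, leaves a positive multiple of $c^{-1/3}$.
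\end{proof}

\section{An example}\label{sec:ex}

Theorem~\ref{thm:char} allows us to prescribe the error and then compute the work distributions. For $0<\gamma<1$ and $\xi>0$, take
\begin{equation}
\nu(dt)=\frac{\xi\sin\pi\gamma}\pi\,t^{\gamma-1}(1-t)^{-\gamma}dt .
\end{equation}
Euler's beta integral gives $X=\xi\,n_0^{-\gamma}n_1^{\gamma-1}$, so $F(r)=1+r+\xi r^\gamma$. Stieltjes inversion of Eq.~\eqref{mu}, with $\df=0$, yields the smooth densities
\begin{equation}
p_1(w)=\frac{\xi\sin\pi\gamma}\pi\,
\frac{e^{\gamma w}}{\big|1-e^w+\xi e^{\gamma(w+i\pi)}\big|^2},\qquad p_0(w)=e^wp_1(w).
\end{equation}
Both one-sided estimators have infinite asymptotic error here, yet Theorem~\ref{thm:dyn} applies. For all costs,
\begin{equation}
U_{1/2}=\frac1{1+\xi/2},\qquad s_o=\gamma,\qquad
\frac{Y(1/2)}\Lambda=2\gamma^\gamma(1-\gamma)^{1-\gamma}.
\end{equation}
The last ratio tends to $2$ as $\gamma\to0$ or $1$. Bennett's factor of two for the equal cost strategy is thus sharp at every overlap and every cost ratio.

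More generally, multiplying any nonzero $\nu$ by a constant leaves the optimal ratio unchanged and moves $U_{1/2}$ through all of $(0,1)$. The overlap alone therefore places no restriction on the optimal ratio. At equal costs, for instance, purely forward sampling is optimal exactly when $\int(2t-1)t^{-2}\nu(dt)\ge0$. This can happen at arbitrarily poor overlap.

\section{Conclusion}

The asymptotic mean square errors of Bennett's method are precisely the functions \eqref{rep}, and each belongs to exactly one distribution of dissipated work. The convexity found by Hahn and Then is one consequence. The stronger concavity of the reciprocal error holds for any number of states and makes the allocation problem convex for arbitrary costs.

The representation also controls the noise in the estimated error function. This led to a strategy that attains the best asymptotic error up to a relative correction of order $c^{-1/3}$, and no strategy achieves a smaller order in the worst case.

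All results assume independent draws. The converse in Theorem~\ref{thm:char} and the regret bounds are for two states only. We have not optimized the constants in Theorem~\ref{thm:dyn}, so it does not say at which budget the Algorithm overtakes the equal cost strategy.

\end{document}
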